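# Bose-Einstein condensates of $^{162}$Dy and $^{160}$Dy with a textured polarization

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show theoretically that a static, periodic winding of the atomic dipoles turns the dipolar interaction into an isotropic contact interaction at long wavelengths. The scattering length $a$ can thereby be shifted to any value in $[a-a_{dd},\,a+2a_{dd})$ without a Fano-Feshbach resonance, where $a_{dd}$ is the dipolar length. Within Gross-Pitaevskii theory, we prove that such a texture can stabilize a uniform three-dimensional condensate if and only if $a>-2a_{dd}$. For an optically generated texture and any $a\ge-32a_0$, we construct a stable condensate of $10^6$ $^{160}$Dy atoms. With parallel dipoles and $a=0$, the same density profile is unstable above $7\times10^3$ atoms. No experiment or simulation is reported.

## 1. Introduction

Tang *et al* produced Bose-Einstein condensates (BECs) of $10^5$ $^{162}$Dy atoms and $10^3$ $^{160}$Dy atoms [1]. The lighter isotope evaporated poorly and condensed only in a 40-mG window beside a lossy Fano-Feshbach resonance. Broad resonances [2] and isotope mixtures [3] have since extended the control of $^{162}$Dy. We know of no measured scattering length for $^{160}$Dy, and so treat $a$ as a parameter.

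A small $a$ slows collisions and exposes the BEC to dipolar collapse. In mean-field theory, a uniform gas of parallel dipoles needs $a\ge a_{dd}$ [4]. Rotating the dipoles in time [5,6] can lower this to $a\ge0$, but no further, because the averaged dipole-dipole interaction (DDI) has zero angular mean. Negative values, with limit $-2a_{dd}$, are reached by squeezing the gas into thin layers [7,8].

We instead rotate the dipoles in space. The closest work is that of Abdullaev *et al* [9], who studied quasi-one-dimensional solitons with a periodic dipole orientation. The dipolar energy of spin helices has also been studied in spinor gases [10,11]. Here we find that a fine texture makes the DDI repulsive in every direction. This increases the low-energy cross section of $^{162}$Dy and extends the stability of a *uniform* gas to all $a>-2a_{dd}$, which is optimal. These are results within a model, and they do not establish an experimental atom number or cycle time.

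## 2. Spin texture and state preparation

Let each atom follow the lowest Zeeman state of a static effective field, so that its dipole points along a unit vector $\mathbf m(\mathbf r)$. Our main example is the cycloid
$$\mathbf m=(\cos qx,\ \sin qx,\ 0).\tag{1}$$

It can be imposed by the vector light shift, which acts as a field along $\mathrm{Im}(\mathbf E^*\times\mathbf E)$ [12]. Take $\mathbf k_{1,2}=k_L(\pm\hat x+\hat y)/\sqrt2$ and two beam pairs, detuned from each other so that their shifts add:
$$\mathbf E_A=\hat z\,e^{i\mathbf k_1\cdot\mathbf r}+\hat k_1e^{i\mathbf k_2\cdot\mathbf r},\qquad 
\mathbf E_B=\hat z\,e^{i\mathbf k_2\cdot\mathbf r}+i\hat k_2e^{i\mathbf k_1\cdot\mathbf r}.$$
Both intensities are uniform. The fields sum to $-2(\hat k_1\cos qx+\hat k_2\sin qx)$ with $q=\sqrt2k_L$, which gives (1) after a translation. For numerical examples we use 741-nm light, so $q=12.0\ \mu\mathrm m^{-1}$.

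A planar texture with angle $\theta(x)$ has no Berry connection, and its geometric scalar potential is $J\hbar^2\theta'^2/4M$, with $J=8$ [13]. For the cycloid, both this potential and the Zeeman energy are constant. Adiabatic following then requires a Zeeman splitting well above $J\hbar^2q^2/2M\approx h\times36$ kHz. The value of $a$ is that at the working splitting, which may differ from its value at a few gauss [14].

We set $\hbar=M=1$ and use the dipolar Gross-Pitaevskii energy [4], with $\rho=|\psi|^2$:
$$E=\int\left(\tfrac12|\nabla\psi|^2+V\rho\right)+\tfrac12\langle\rho,U\rho\rangle,\qquad
U\rho=4\pi\left[(a-a_{dd})\rho+3a_{dd}\,\mathbf m\cdot P(\rho\mathbf m)\right].\tag{2}$$
Here $V$ is the total scalar potential. The operator $P$ is the orthogonal projection onto gradients, with Fourier multiplier $\hat k\hat k$. Unlabelled norms are $L^2$ norms. The dipolar length is $129a_0$ for $^{162}$Dy and $128a_0\approx6.75$ nm for $^{160}$Dy, where $a_0$ is the Bohr radius.

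A stationary condensate $\phi>0$ obeys $H\phi=\mu\phi$, where $H=-\frac12\Delta+V+\Phi$, $\Phi=U\rho$ and $\rho=\phi^2$. With $F=E-\mu N$ and $\eta=|\psi|^2-\rho$, integration by parts gives
$$F[\psi]-F[\phi]=\tfrac12\int\rho\,|\nabla(\psi/\phi)|^2+\tfrac12\langle\eta,U\eta\rangle.\tag{3}$$
To second order, this is a nonnegative phase-gradient term plus
$$Q[\eta]=\tfrac18\int\rho\,|\nabla(\eta/\rho)|^2+\tfrac12\langle\eta,U\eta\rangle.\tag{4}$$
We call the BEC *stable* if $Q[\eta]\ge c\|\eta\|_{H^1}^2$ for some $c>0$, and *unstable* if $Q$ takes a negative value.

Stability in this sense means metastability behind an energy barrier. In a confining trap, $Q[2\phi v]=\langle v,Lv\rangle$ with $L=H-\mu+2\phi U\phi$. The spectrum of $L$ is discrete, so stability gives it a gap, and $\phi$ is a strict local minimum of $F$ up to a phase. For a uniform gas, (3) and Sobolev's inequality give $F[\psi]-F[\phi]\ge c\|v\|_{H^1}^2-C\|v\|_{H^1}^3$ for small $v=|\psi|-\phi$.

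## 3. Collisions of textured $^{162}$Dy

Consider any continuous periodic texture $\mathbf m=\sum_{\mathbf G}\mathbf m_{\mathbf G}e^{i\mathbf G\cdot\mathbf r}$, and let $q$ be the length of the shortest nonzero reciprocal vector. If $\hat\eta$ is supported in $k<q/2$, its translates by the vectors $\mathbf G$ do not overlap. Hence
$$\langle\eta,U\eta\rangle=4\pi\int\frac{d^3k}{(2\pi)^3}\,a(\mathbf k)|\hat\eta|^2,\qquad
a(\mathbf k)=a-a_{dd}+3a_{dd}\sum_{\mathbf G}\frac{|(\mathbf k+\mathbf G)\cdot\mathbf m_{\mathbf G}|^2}{|\mathbf k+\mathbf G|^2}.\tag{5}$$

**Result 1.** *If $\mathbf m$ has zero mean, then $|a(\mathbf k)-a_*|\le3a_{dd}k/q$ for $k<q$, where*
$$a_*=a+(3\lambda-1)a_{dd},\qquad\lambda=\sum_{\mathbf G\neq0}|\hat G\cdot\mathbf m_{\mathbf G}|^2.\tag{6}$$
*The attainable values of $a_*$ are exactly $[a-a_{dd},\,a+2a_{dd})$.*

*Proof.* The projectors onto $\mathbf G$ and $\mathbf k+\mathbf G$ differ in norm by the sine of the angle between them, which is at most $k/q$. Since $\sum|\mathbf m_{\mathbf G}|^2=1$, the error bound follows, as does $0\le\lambda\le1$.

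If $\lambda=1$, every $\mathbf m_{\mathbf G}$ is parallel to $\mathbf G$, so $\mathbf m$ is the gradient of a periodic function. It would then vanish at a maximum of that function, contradicting $|\mathbf m|=1$.

For zero-mean textures depending only on $x$, $\lambda$ is the mean of $m_x^2$. The helix $(0,\cos qx,\sin qx)$ has $\lambda=0$. All values in $(0,1)$ are attained by
$$\mathbf m=\frac{(\cos qx,\ \epsilon\sin qx,\ 0)}{\sqrt{\cos^2qx+\epsilon^2\sin^2qx}},\qquad
\lambda=\frac1\pi\int_{-\infty}^{\infty}\frac{du}{(1+u^2)(1+\epsilon^2u^2)}=\frac1{1+\epsilon},\tag{7}$$
with $\epsilon>0$. ∎

Physically, the texture carries alternating sheets of magnetic charge. Their field energy is positive and is set by the local density, whatever the shape of the cloud.

For the cycloid, $\mathbf m_{\pm q\hat x}=(\hat x\mp i\hat y)/2$, and
$$a(\mathbf k)=a+\frac{a_{dd}}2-\frac{3a_{dd}k_z^2}{4}\left(\frac1{|\mathbf k+q\hat x|^2}+\frac1{|\mathbf k-q\hat x|^2}\right).\tag{8}$$
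The shift at $k=0$ is about $+65a_0$.

Now let $V$ be constant, and consider two atoms with momenta below $q/4$. They cannot exchange a reciprocal vector with the texture: their energy is below $q^2/16$, while the final center-of-mass energy would exceed it. In the first Born approximation, their amplitude between relative momenta $\mathbf k$ and $\mathbf k'$ is $-a(\mathbf k-\mathbf k')-a(\mathbf k+\mathbf k')$. The threshold cross section is therefore $8\pi a_*^2$.

For parallel dipoles, the angle-averaged value is $8\pi(a^2+a_{dd}^2/5)$ [15]. At $a=a_{dd}$, close to the measured low-field values for $^{162}$Dy [14], the cycloid raises the cross section by a factor $15/8$. This factor approaches $15/2$ as $\epsilon\to0$. At $a=0$ the two factors are $5/4$ and 20. These values apply well below $\hbar^2q^2/2Mk_B\approx220$ nK, and so concern only the end of evaporation.

## 4. Stable condensates of $^{160}$Dy

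A positive $a_*$ does not by itself ensure stability, because short-wavelength fluctuations still feel the attractive part of the DDI. We need a bound valid at all wavelengths.

Let $\mathbf m(x)$ be smooth, periodic and of zero mean. Choose periodic functions with $S_1'=m_x$ and $S_2'=m_x^2-\lambda$, and put $s_j=\max|S_j|$. The cycloid has $s_1=1/q$ and $s_2=1/(4q)$.

**Result 2.** *Let a stationary BEC satisfy $\rho\le n$ and $-\Delta\rho\le\kappa^2\rho$, and put $t=1/(16\pi n)$. It is stable if*
$$t>3a_{dd}s_1^2,\qquad(a_*-t\kappa^2)(t-3a_{dd}s_1^2)>9a_{dd}^2s_2^2.\tag{9}$$

*Proof.* We use the dual variational principle of magnetostatics [16], with an oscillating test function as in homogenization theory. By density, it suffices to take $\eta$ real and compactly supported. Because $P$ projects onto gradients,
$$\|P(\eta\mathbf m)\|^2\ge2\langle\eta\mathbf m,\nabla f\rangle-\|\nabla f\|^2$$
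for every $f$. Choose $f=S_1\eta$, so that $\nabla f=m_x\eta\,\hat x+S_1\nabla\eta$. The terms $S_1m_y\eta\,\partial_y\eta$ and $S_1m_z\eta\,\partial_z\eta$ integrate to zero, leaving
$$2\langle\eta\mathbf m,\nabla f\rangle=\int\left(2m_x^2\eta^2+2S_1m_x\eta\,\partial_x\eta\right),$$
$$\|\nabla f\|^2=\int\left(m_x^2\eta^2+2S_1m_x\eta\,\partial_x\eta+S_1^2|\nabla\eta|^2\right).$$
The mixed terms cancel in the difference. Since $\int m_x^2\eta^2=\lambda\|\eta\|^2-2\int S_2\eta\,\partial_x\eta$, we obtain
$$\frac{\langle\eta,U\eta\rangle}{4\pi}\ge a_*\|\eta\|^2-6a_{dd}s_2\|\eta\|\,\|\nabla\eta\|-3a_{dd}s_1^2\|\nabla\eta\|^2.\tag{10}$$

For the kinetic term, $\rho\ge\rho^2/n$ and an integration by parts give
$$\frac18\int\rho\,|\nabla(\eta/\rho)|^2\ge\frac1{8n}\int\left(|\nabla\eta|^2+\frac{\Delta\rho}{\rho}\eta^2\right)\ge2\pi t\left(\|\nabla\eta\|^2-\kappa^2\|\eta\|^2\right).$$
Thus
$$\frac{Q}{2\pi}\ge(a_*-t\kappa^2)\|\eta\|^2-6a_{dd}s_2\|\eta\|\,\|\nabla\eta\|+(t-3a_{dd}s_1^2)\|\nabla\eta\|^2.$$
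This quadratic form in $\|\eta\|$ and $\|\nabla\eta\|$ is positive definite under (9). ∎

The atom number does not appear in (9). We first apply it to a uniform gas, which is stationary when $V$ cancels the periodic part of $\Phi$.

**Result 3.** *A continuous periodic texture that stabilizes a uniform BEC at some positive density exists if and only if $a>-2a_{dd}$. Every texture (7) with $a_*>0$ does so for all densities*
$$n<n_c=\frac1{16\pi\left(3a_{dd}s_1^2+9a_{dd}^2s_2^2/a_*\right)}.\tag{11}$$

*Proof.* If $a>-2a_{dd}$, then $a_*>0$ for small $\epsilon$. Condition (9) with $\kappa=0$ is then (11).

Conversely, let $a\le-2a_{dd}$ and take any continuous periodic texture, with mean $\mathbf m_0$. Put $\eta=h(\mathbf r/b)$, where $\hat h$ is radial and compactly supported. As $b\to\infty$, the kinetic part of $Q/\|\eta\|^2$ vanishes, and (5) gives
$$\frac{Q}{2\pi\|\eta\|^2}\to a-a_{dd}+3a_{dd}\left(\lambda+\tfrac13|\mathbf m_0|^2\right).$$
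The bracket is less than one. This follows from $\lambda\le1-|\mathbf m_0|^2$ if $\mathbf m_0\neq0$, and from Result 1 otherwise. Hence $Q<0$ for large $b$. ∎

The Berry connection of a nonplanar texture cannot remove this instability, since at fixed phase it adds only a term linear in $\rho$.

For $^{160}$Dy in the cycloid, (11) gives $n_c=1.0\times10^{14}\ \mathrm{cm^{-3}}$ at $a=0$. At $a=-a_{dd}/4\approx-32a_0$ it gives $8\times10^{13}\ \mathrm{cm^{-3}}$. In both cases a uniform gas of parallel dipoles is unstable at every density.

For a finite cloud, take $\rho=ne^{-r^2/2w^2}$. This profile has $\kappa^2=3/w^2$, and it is exactly stationary in the tailored, weakly corrugated trap $V=r^2/(8w^4)-U\rho$. Choose the cycloid with $w=10\ \mu$m and $n=7\times10^{13}\ \mathrm{cm^{-3}}$. In units of $\mu$m,
$$t=2.84\times10^{-4},\qquad3a_{dd}s_1^2=1.41\times10^{-4},\qquad9a_{dd}^2s_2^2=1.8\times10^{-7}.$$
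For every $a\ge-32a_0$, we have $a_*-t\kappa^2>1.6\times10^{-3}$, so the product in (9) exceeds $2.2\times10^{-7}$. The BEC is therefore stable, and it contains
$$N=(2\pi)^{3/2}nw^3=1.1\times10^6\ \text{atoms}.$$

For comparison, hold the same profile with all dipoles along $\hat z$, and test (4) with $\eta=\partial_y\rho$. Here $\|\eta\|^2=N^2/(16\pi^{3/2}w^5)$, and the angular mean of $3\hat k_z^2-1$ with weight $k_y^2$ is $-2/5$. Thus
$$Q=\frac N{8w^4}\left[1-\frac{N(2a_{dd}/5-a)}{\sqrt\pi\,w}\right].$$
This is negative above $6.6\times10^3$ atoms at $a=0$, and above $4.1\times10^3$ at $a=-32a_0$. At these scattering lengths, the texture raises the stable atom number more than 160-fold at fixed cloud size and shape.

## 5. Harmonically trapped condensates of $^{160}$Dy

We now show that the trap need not be tailored to the mean field. Let $V=\frac12\sum_i\omega_i^2x_i^2$, with $\omega=\max_i\omega_i$ and $\ell=\omega^{-1/2}$. For parallel dipoles, scaling shows that any finite collapse threshold is proportional to $\ell/a_{dd}$ at fixed trap shape and fixed $a/a_{dd}$. A texture improves this by almost five powers of $q\ell$.

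**Result 4.** *Fix a texture (7) with $a_*>0$. There are constants $c,C>0$, depending only on $\epsilon$, $a/a_{dd}$ and the trap frequency ratios, such that a stable BEC exists whenever*
$$q\ell\ge C,\qquad N\le c\,\frac{\ell}{a_{dd}}\left(\frac{q\ell}{\ln q\ell}\right)^5.\tag{12}$$

*Proof.* Rescale lengths and density so that $q=a_{dd}=1$. This replaces $\ell$ by $q\ell$ and $N$ by $qa_{dd}N$. Put
$$\Lambda=\ln\ell,\qquad n=\delta/\Lambda^2,\qquad R=\ell^2\sqrt{\gamma n},\qquad N_1=\gamma nR^3=(\gamma\delta)^{5/2}\ell^6/\Lambda^5.$$
We will choose $\gamma,\delta<1$ small and then $\ell$ large. Constants $C$ below are independent of these three numbers. It suffices to treat $N\le N_1$.

Consider a positive solution in the domain of $H_0=-\frac12\Delta+V$, with $N\le N_1$ and $\rho\le n$. We first show that in fact $\rho\le n/2$. Since $\phi\in H^2$, also $\Phi\in H^2\subset L^\infty$. Hence $\phi$ decays faster than any power, and $\Gamma=\|\nabla\rho\|_\infty$ is finite.

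*Chemical potential.* Being positive, $\phi$ is the ground state of $H$. Use a Gaussian trial state of width $R$, together with $\|\Phi\|\le C\|\rho\|\le C\sqrt{nN}$. For large $\ell$,
$$-\|\Phi\|_\infty\le\mu\le C\left(R^{-2}+\omega^2R^2+R^{-3/2}\sqrt{nN}\right)\le C\sqrt\gamma\,n.\tag{13}$$

*Mean field.* Let $g(x)=4\pi(a-1+3m_x^2)$, whose mean is $4\pi a_*$. We claim that
$$\|\Phi-g\rho\|_\infty\le C(n/\Lambda+\Lambda\Gamma).\tag{14}$$
The operator $P-\frac13$ is a principal-value convolution with a kernel $K$ that is homogeneous of degree $-3$ and has zero spherical mean. Split $K=K_1+K_2+K_3$ using smooth radial cutoffs at $r\sim\Lambda$ and $r\sim\ell^3$.

The far part obeys $|K_3*(\rho\mathbf m)|\le CN/\ell^9\le Cn/\ell^3$.

For the middle part, write $\mathbf m=\partial_x\mathbf S$ with $\mathbf S$ bounded. Then
$$K_2*(\rho\mathbf m)=(\partial_xK_2)*(\rho\mathbf S)-K_2*(\mathbf S\,\partial_x\rho).$$
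Since $\|\nabla K_2\|_1\le C/\Lambda$ and $\|K_2\|_1\le C\Lambda$, this is bounded by the right side of (14).

In the near part, replacing $\rho$ by its value at the observation point costs at most $C\Lambda\Gamma$. What remains is $\rho\,(\mathbf m/3+K_1*\mathbf m)$. As the cutoff radius tends to infinity, the bracket tends to $P\mathbf m=m_x\hat x$, by the Fourier series of $\mathbf m$. The same integration by parts bounds its distance from this limit by $C/\Lambda$. This proves (14).

*Gradient.* Put $W=n+\|\Phi-\mu\|_\infty$, which exceeds $\omega$ for large $\ell$. At a maximum of $V\phi$ we have $\nabla\ln\phi=-\nabla\ln V$ and $\Delta\ln(V\phi)\le0$. Because $\Delta V>0$, at that point
$$2(V-W)\le\frac{\Delta\phi}{\phi}\le\frac{2|\nabla V|^2}{V^2}\le\frac{4\omega^2}{V},$$
so $V\le2W$ there. It follows that $\|V\phi\|_\infty\le2W\sqrt n$ and $\|\Delta\phi\|_\infty\le6W\sqrt n$.

The standard estimate $\|\nabla\phi\|_\infty^2\le C\|\phi\|_\infty\|\Delta\phi\|_\infty$ now gives $\Gamma\le Cn\sqrt W$. By (13) and (14), $W\le C(n+\sqrt{\delta nW})$. Therefore
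$$W\le Cn,\qquad\|\nabla\phi\|_\infty\le Cn,\qquad\|\Phi-g\rho\|_\infty\le Cn\left(\Lambda^{-1}+\sqrt\delta\right).\tag{15}$$

*Peak density.* Let a bar denote the moving average over one period in $x$. By (15), $\phi$ differs from $\bar\phi$ by at most $Cn$ throughout the averaging interval. Average $H\phi=\mu\phi$ and evaluate it at a maximum of $\bar\phi$. Since $\Delta\bar\phi\le0$ there and $V\ge0$, we get $\overline{\Phi\phi}\le\mu\bar\phi$. Equations (13) and (15) then give
$$4\pi a_*(\max\bar\phi)^3\le Cn^{3/2}\left(\sqrt\gamma+\sqrt\delta+\Lambda^{-1}\right).$$
For small $\gamma,\delta$ and large $\ell$, this implies $\rho\le n/2$.

*Stability.* We have $-\Delta\rho\le-2\phi\Delta\phi\le4W\rho$, so we may take $\kappa^2=C\delta$. Fix $t$ with $a_*(t-3s_1^2)>18s_2^2$. For small $\delta$, both $\rho\le1/(16\pi t)$ and $t\kappa^2\le a_*/2$ hold. By Result 2 the solution is stable, and $L$ is positive and invertible.

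*Existence.* Write $\phi=\sqrt N f$ with $\|f\|=1$. Consider the set of $N\in[0,N_1]$ for which a solution $f>0$ with $\rho\le n$ exists. It contains $N=0$.

The set is open. The implicit function theorem for $(f,\mu)$ applies at $N=0$ because the oscillator ground state is simple. It applies at $N>0$ because $L$ is invertible and $\langle f,L^{-1}f\rangle>0$. Nearby solutions remain positive, since $\mu$ remains the isolated lowest eigenvalue of $H$. They keep $\rho\le n$, since we started from $\rho\le n/2$ and $H^2\subset L^\infty$.

The set is also closed. By (15), $H_0f$ is bounded in $L^2$, so any sequence of solutions has a subsequence converging in $H^1$. The limit is a nonnegative normalized solution with $\rho\le n$, and is therefore positive.

The set is thus all of $[0,N_1]$. ∎

For the cycloid, Result 4 covers every $a>-a_{dd}/2$ with no compensating potential. We have not evaluated its constants, so it assigns no atom number to the particular trap of [1].

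## 6. Conclusions

A periodic dipole texture shifts the low-energy scattering length of dysprosium across a range of about $385a_0$ without a Fano-Feshbach resonance. It lowers the mean-field stability threshold of a uniform gas to $-2a_{dd}$, compared with $a_{dd}$ for parallel dipoles and zero for dipoles rotating in time. No continuous periodic texture can do better. In the model, the simple cycloid already supports $10^6$ $^{160}$Dy atoms at zero or moderately negative scattering length.

The model omits thermal and quantum fluctuations, three-body loss, photon scattering, tensor light shifts, and corrections in $qa_{dd}\approx0.08$. An experiment would also have to suppress in-plane magnetic fields, which produce a lattice of amplitude $h\times14$ kHz per mG. Textures sharper than the cycloid require higher spatial harmonics and cancellation of their scalar potential, for which we give no optical design. The lifetime and production time of a textured BEC remain to be determined.
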